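# Two vector fields and the Gordon–Lidman theorems on cyclic branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Lidman showed that a cyclic branched cover of a torus knot has a co-orientable taut foliation and a left-orderable fundamental group exactly when that group is infinite. We give a short proof from the defining equation: one explicit vector field exhibits the manifold as a finite cover of the unit tangent bundle of a triangle orbifold. A second vector field proves their theorem on cable knots, with no case analysis and without the Li–Roberts theorem.

## 1. Introduction

Write $\Sigma_n(K)$ for the $n$-fold cyclic branched cover of $K\subset S^3$. Following [GL], a closed connected orientable 3-manifold is *excellent* if it has a co-orientable taut foliation and a left-orderable fundamental group. It is a *total L-space* if it is an L-space with neither property. The trivial group is not counted as left-orderable.

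The main result we reprove is [GL, Theorem 1.2].

**Theorem A.** *Let $p,q,n\ge 2$ and put $\chi=\frac1p+\frac1q+\frac1n-1$. If $\chi\le 0$, then $\Sigma_n(T_{p,q})$ is excellent and has infinite fundamental group. If $\chi>0$, it is a total L-space with finite fundamental group.*

For coprime $p,q$, the inequality $\chi>0$ gives exactly the exceptions listed in [GL]:

- $\{p,q\}=\{2,3\}$ and $n\le5$;
- $\{p,q\}=\{2,5\}$ and $n\le3$;
- $\{p,q\}=\{3,4\}$, $\{3,5\}$, or $\{2,r\}$ with $r\ge7$, and $n=2$.

Our proof does not use coprimality, so it also covers positively oriented torus links. The same method gives [GL, Theorem 1.3].

**Theorem B.** *Let $C_{p,q}(K)$ be a cable, with longitudinal winding $q\ge2$, of a non-trivial knot $K$. If $n\ge2$ and $(n,q)\ne(2,2)$, then $\Sigma_n(C_{p,q}(K))$ is excellent.*

### Previous proofs

We know three routes to Theorem A.

1. Gordon and Lidman use the Seifert invariants computed by Núñez and Ramírez-Losada, and the classification of horizontal foliations by Eisenbud–Hirsch–Neumann, Jankins–Neumann and Naimi. A long case analysis combines these with the orderability criterion of [BRW] and the L-space conjecture for Seifert manifolds.
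2. The theorem follows quickly from Milnor's description of Brieskorn manifolds as coset spaces of Lie groups [Mi]; see also Dolgachev [Do]. That description contains the difficulty. For $\chi<0$, Milnor proves it by determining a ring of automorphic forms.
3. Boyer, Gordon and Hu [BGH2] treat all prime Seifert links; compare [Hu]. They lift $PSL_2(\mathbb R)$-representations by an Euler class argument, obtain an order from [BRW], and deduce the foliation from the L-space conjecture for Seifert manifolds.

The proof of Theorem B in [GL] uses Theorem A, Gabai's foliations, the Li–Roberts theorem, the orderability of homology spheres with taut foliations, and the Bludov–Glass amalgamation theorem. It also needs a second case analysis. Using universal circles and slope detection, Boyer, Gordon and Hu [BGH1] later proved left-orderability for all prime satellite knots, and obtained foliations under additional hypotheses.

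### What is new

Our contribution is the proofs. We write down vector fields whose directions in the base orbifold turn at constant speed along the Seifert fibres. When this speed is non-zero, "take the direction" is a covering map onto a unit tangent bundle.

For Theorem A the speed is $-\chi$. When $\chi<0$, the foliation and the order are simply pulled back. We need no Seifert invariants, automorphic forms or Euler classes, and no general existence criterion for foliations or for orders on 3-manifold groups.

For Theorem B the speed is $1-\frac1q-\frac1n$, which vanishes exactly in the excluded case. One argument handles all the other cases.

The existence of the first covering is implicit in [Mi, Do]. The principle that a horizontal vector field defines a map to the unit tangent bundle is the basis of Hammerlindl's paper [Ha]. Our gluing step follows the idea of slope detection [BC, BGH1] and uses a commutator trick found in Gabai's work [Ga2]. We prove all of these steps directly.

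### What we quote

We use textbook facts on 2-orbifolds, knots and groups. In particular, non-trivial subgroups of $\mathrm{Homeo}_+(\mathbb R)$ are left-orderable, countable left-orderable groups act faithfully on an interval, and left-orderability is preserved by extensions.

Theorem A needs just one further input, and only when $\chi>0$.

- **(S)** A spherical 3-manifold is an L-space [OS, Proposition 2.3] and has no taut foliation (Novikov).

Theorem B needs the following three. As in [GL], foliations need only be continuous in the transverse direction.

- **(G)** The exterior of a non-trivial knot has a co-oriented taut foliation that has a minimal genus Seifert surface as a leaf and meets the boundary transversely in circles [Ga1, Theorem 3.1].
- **(K)** Knot groups are left-orderable [HS, BRW].
- **(D)** Denjoy blow-up: finitely many leaves $L$ of a foliation transverse to a flow can be replaced by product-foliated regions $L\times I$, keeping the foliation transverse to the flow [KR, §7].

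## 2. The covering

Let $p\ge1$ and $q,n\ge2$. Put $f=x^p+y^q+z^n$ and

$$V=\{f=0\}\setminus\{0\}\subset\mathbb C^3,\qquad M=V\cap\{|x|^2+|y|^2=1\},\qquad E=\left(\tfrac xp,\tfrac yq,\tfrac zn\right).$$

On $V$ we have $\nabla f\neq0$ and $\nabla f\cdot E=f=0$. Here and below, dot and cross products are complex bilinear. Thus $E$ is tangent to the smooth surface $V$. It increases $|x|^2+|y|^2$, so $M$ is a smooth closed 3-manifold transverse to $E$.

Forgetting $z$ exhibits $M$ as the $n$-fold cyclic cover of $S^3$ branched over $T_{p,q}=\{x^p+y^q=0\}$. So $M=\Sigma_n(T_{p,q})$. The periodic linear flow

$$\varphi_t(x,y,z)=(e^{it/p}x,\;e^{it/q}y,\;e^{it/n}z)$$

preserves $M$ and has velocity $iE$.

Let $\mathcal O$ be the Riemann sphere with cone points of orders $p,q,n$ at $0,\infty,-1$, and let $w=x^p/y^q:V\to\mathcal O$. Locally, $w$ lifts to a holomorphic map $u$ into an orbifold chart. Take $u=w$ where $xyz\ne0$. Near $x=0$, $y=0$ and $z=0$, respectively, take

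$$u=xy^{-q/p},\qquad u=yx^{-p/q},\qquad u=zy^{-q/n},$$

so that $u^p=w$, $u^q=1/w$ and $u^n=-1-w$. In each case $du\ne0$ on $TV$ and $du(E)=0$, so $\ker du=\mathbb CE$. Hence $u|_M$ is a submersion whose level curves are flow lines.

For an oriented 2-orbifold $B$, let $T^1B$ be the 3-manifold of its tangent directions. It does not depend on a metric.

**Lemma 1.** *Let $B$ be $\mathcal O$, or a closed round disc in $\mathcal O$ whose boundary misses the cone points, and let $N=M\cap w^{-1}(B)$. Let $v$ be a smooth section of $TV$ along $N$, nowhere in $\mathbb CE$, such that*

$$v(\varphi_tP)=e^{-ict}\,\varphi_t\,v(P)\tag{1}$$

*for a real constant $c\ne0$. Then the map $\Phi:N\to T^1B$ sending $P$ to the direction of $du(v(P))$ is a finite covering. It takes flow lines onto fibres.*

*Proof.* Two choices of $u$ differ by a change of orbifold chart, so $\Phi$ is well defined. In local coordinates,

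$$\Phi=\big(u,\ \arg du(v)\big).$$

The first component is a submersion whose kernel is the flow direction. Since $u$ is locally flow-invariant and $du$ is complex linear, (1) shows that the second component has derivative $-c\neq0$ along the flow. So $\Phi$ is a local diffeomorphism, and $\Phi^{-1}(\partial T^1B)=\partial N$. As $N$ is compact and $T^1B$ is connected, $\Phi$ is a finite covering. ∎

Suitable fields are easy to find. For any vector $a$, the vector $\nabla f\times a$ is tangent to $V$, and

$$(\nabla f\times a)\times E=(\nabla f\cdot E)\,a-(a\cdot E)\,\nabla f=-(a\cdot E)\,\nabla f .$$

So $\nabla f\times a\notin\mathbb CE$ whenever $a\cdot E\ne0$. We use

$$\xi=\nabla f\times(\bar x,\bar y,0)=\big(-nz^{n-1}\bar y,\ \ nz^{n-1}\bar x,\ \ px^{p-1}\bar y-qy^{q-1}\bar x\big),$$

$$\eta=\nabla f\times(1,0,0)=\big(0,\ \ nz^{n-1},\ \ -qy^{q-1}\big).$$

For $\xi$ we have $a\cdot E=|x|^2/p+|y|^2/q>0$. Replacing $P$ by $\varphi_tP$ multiplies its three components by $e^{ikt}$, where $k$ is respectively

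$$1-\tfrac1n-\tfrac1q=\tfrac1p-\chi,\qquad 1-\tfrac1n-\tfrac1p=\tfrac1q-\chi,\qquad 1-\tfrac1p-\tfrac1q=\tfrac1n-\chi .$$

Thus $\xi$ satisfies (1) with $c=\chi$.

For $\eta$ we have $a\cdot E=x/p$, which is non-zero where $w\ne0$. Its last two components have $k=1-\frac1n$ and $k=1-\frac1q$. Thus $\eta$ satisfies (1) with $c=\frac1q+\frac1n-1$.

## 3. Proof of Theorem A

The orbifold $\mathcal O$ is the double of a triangle with angles $\pi/p,\pi/q,\pi/n$. This triangle is spherical if $\chi>0$ and hyperbolic if $\chi<0$. In both cases, Lemma 1 applied to $\xi$ shows that $M$ finitely covers $T^1\mathcal O$.

**Suppose $\chi>0$.** Then $\mathcal O=\Delta\backslash S^2$ with $\Delta\subset SO(3)$ finite, and $T^1\mathcal O=\Delta\backslash SO(3)$. So $M$ is spherical. Its fundamental group is finite, hence not left-orderable, and $M$ is a total L-space by (S).

**Suppose $\chi<0$.** Then $\mathcal O=\Delta\backslash\mathbb H^2$ with $\Delta\subset PSL_2(\mathbb R)$. Recording the base point and forward endpoint of a direction identifies $T^1\mathbb H^2$ equivariantly with $\mathbb H^2\times\partial\mathbb H^2$.

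The planes $\mathbb H^2\times\{s\}$ descend to a foliation of $T^1\mathcal O$ transverse to the fibres. Its pullback to $M$ is transverse to a flow with closed orbits, so it is co-oriented and taut.

The universal cover of $T^1\mathcal O$ is $\mathbb H^2\times\mathbb R$, where $\mathbb R$ covers $\partial\mathbb H^2$. The deck group is the group of all lifts to $\mathbb R$ of elements of $\Delta$, an infinite subgroup of $\mathrm{Homeo}_+(\mathbb R)$. Its finite-index subgroup $\pi_1M$ is therefore infinite and left-orderable.

**Suppose $\chi=0$.** Now $\xi$ is flow-invariant. It is tangent to $M$ because $(\bar x,\bar y,0)\cdot\xi=0$. View the flow as an effective circle action. An element fixing a point has finite order, preserves orientation, and fixes the independent vectors $iE$ and $\xi$ there. It is therefore the identity.

So $M$ is a principal circle bundle over a closed oriented surface. The field $\xi$ descends to this surface without zeros, so the surface is a torus. The composite $M\to T^2\to S^1$ is then a torus bundle. Its fibres form a co-oriented taut foliation, and the extension $1\to\mathbb Z^2\to\pi_1M\to\mathbb Z\to1$ shows that $\pi_1M$ is infinite and left-orderable. ∎

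## 4. Proof of Theorem B

After taking mirror images we may assume $p\ge1$. Put $Y=\Sigma_n(C_{p,q}(K))$.

### 4.1. The pieces

Let $B=\{|w|\ge\frac12\}\subset\mathcal O$, a disc with cone points of orders $q$ and $n$. Its preimage in $S^3$ is an unknotted solid torus $W$, in which $T_{p,q}$ winds $q$ times. To form the cable, replace the complementary solid torus by the exterior $X$ of $K$, gluing the longitude of $K$ to the longitude of $W$.

This does not change linking numbers within $W$. So the branched cover of $W$ is still the connected manifold $N=M\cap w^{-1}(B)$, and

$$Y=N\cup X_1\cup\dots\cup X_d .$$

Each $X_i$ is a connected cyclic cover of $X$, attached along a boundary torus $T_i$ of $N$. Its longitude $\lambda_i\subset T_i$ bounds a disc in $M\setminus\operatorname{int}N$.

Since $(n,q)\ne(2,2)$, the number $c=\frac1q+\frac1n-1$ is negative. Lemma 1 applied to $\eta$ gives a finite covering $\Phi:N\to T^1B$. The number $c$ is also the Euler characteristic of $B$, so we can give $B$ a hyperbolic metric with geodesic boundary. Let $\gamma\subset\partial T^1B$ be the curve of positive tangent directions to $\partial B$.

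**Lemma 2.** *The curve $\lambda_i$ is parallel in $T_i$ to the components of $\Phi^{-1}(\gamma)\cap T_i$.*

*Proof.* The torus $\partial T^1B$ has coordinates $(w,\theta)$, where $\theta=\arg(\dot w/w)$, and $\gamma$ is a level curve of $\theta$. We have

$$\theta\circ\Phi=\arg\frac{dw(\eta)}{w}=\arg\left(-\frac{qn\,z^{n-1}}{y}\right).$$

Neither $y$ nor $z$ vanishes where $|w|\le\frac12$. So this circle-valued function extends over the disc bounded by $\lambda_i$, and has degree zero on $\lambda_i$. Hence $\Phi(\lambda_i)$ is homotopic in $\partial T^1B$ to a multiple of $\gamma$. Since $\Phi|_{T_i}$ is a covering of tori, the lemma follows. ∎

Write $B=\Delta\backslash\widetilde B$, where $\widetilde B\subset\mathbb H^2$ is convex and bounded by infinitely many geodesics. As in §3, the universal cover of $N$ is $\widetilde B\times\mathbb R$. The group $\Gamma=\pi_1N$ acts faithfully on $\mathbb R$, and the surfaces $\widetilde B\times\{s\}$ descend to a foliation $\mathcal F$ of $N$ transverse to the flow.

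The tangent directions of an oriented geodesic share a forward endpoint. So, by Lemma 2, $\mathcal F|_{T_i}$ has a closed leaf parallel to $\lambda_i$.

### 4.2. The foliation

Choose one such closed leaf in each $T_i$, and use (D) to blow up the leaves of $\mathcal F$ containing them. Now $T_i$ is the union of an annulus $A_i$ foliated by circles and a complementary annulus $A_i'$. The foliation of $A_i'$ is transverse to the flow segments crossing it, so it is the suspension of some $g_i\in\mathrm{Homeo}_+(I)$.

Lift the foliation (G) to $X_i$. It has a lift $F$ of the Seifert surface as a leaf. Cut along $F$ and insert $F\times I$, as yet unfoliated. Isotope the gluing map so that it takes $\partial F\times I$ to $A_i'$, with $I$-fibres going to flow segments, and matches the remaining circles of $\partial X_i$ with those of $A_i$. This is possible because the slopes agree, and any twisting along $\lambda_i$ can be performed in $A_i$, preserving its leaves.

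It remains to extend the suspension of $g_i$ over $F\times I$. The maps $g_i$ and $g_i^2$ have the same fixed points and move every other point in the same direction, so $g_i^2=hg_ih^{-1}$ for some $h\in\mathrm{Homeo}_+(I)$. Thus $g_i=[h,g_i]$.

Since $K$ is non-trivial, $\pi_1F$ is free on generators $a_1,b_1,\dots,a_k,b_k$ with $k\ge1$ and $\partial F=\prod[a_j,b_j]$. Send $a_1$ to $h$, $b_1$ to $g_i$, and the other generators to the identity. The suspension of this representation is the required extension.

We have foliated $Y$. The co-orientation on each $X_i$ can be chosen to match that on $N$. A leaf meeting $N$ meets a closed flow line. Any other leaf is a leaf of a lifted Gabai foliation, and its closed transversals survive after inserting $I$-fibres. So the foliation is taut.

### 4.3. The order

Let $G$ be the commutator subgroup of $\pi_1X$, and let $\mu_i$ be the lifted meridian in $T_i$. Then

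$$H_i:=\pi_1X_i=G\rtimes\langle\mu_i\rangle,\qquad P_i:=\pi_1T_i=\langle\lambda_i,\mu_i\rangle,\qquad 1\ne\lambda_i\in G.$$

The tori $T_i$ are incompressible on both sides. We construct faithful actions of $\Gamma$ and of the $H_i$ on $\mathbb R$ that agree on the $P_i$. All actions preserve orientation.

Each boundary geodesic of $\widetilde B$ cuts off an open arc of $\partial\mathbb H^2$ on the side away from $\widetilde B$. These arcs are disjoint. Call the components of their preimages in $\mathbb R$ *gaps*.

The group $P_i$ is the stabilizer in $\Gamma$ of a boundary plane $\ell_i\times\mathbb R$. Let $U_i$ be the union of the gaps belonging to $\ell_i$. The sets $gU_i$, for $1\le i\le d$ and $gP_i\in\Gamma/P_i$, are pairwise disjoint, because they belong to distinct boundary planes.

The complement of $U_i$ is a sequence of compact intervals $\dots<J_0<J_1<\cdots$. After inverting $\lambda_i$ or $\mu_i$ if necessary, there is an integer $m_i>0$ such that:

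> $(*)$ For every $k$, the element $\lambda_i$ preserves $J_k$ and moves its interior points to the right, and $\mu_iJ_k=J_{k+m_i}$.

Indeed, $\lambda_i$ is a lift of a hyperbolic translation along $\ell_i$, and it has a fixed point because of the closed leaf found in §4.1. The shift $m_i$ is non-zero because $P_i$ contains a non-trivial deck translation of $\mathbb R\to\partial\mathbb H^2$.

**Step 1: $H_i$ has a faithful action on $\mathbb R$ satisfying $(*)$.**

By (K), $G$ acts faithfully on a compact interval. As $\lambda_i\neq1$, it preserves a subinterval in whose interior it has no fixed point. After reflecting the action, we may assume it moves those points to the right.

Place $m_i$ copies of this action on disjoint subintervals of $(0,1)$, and let $G$ fix the rest of $[0,1]$. Extend to $H_i$ by letting $\mu_i$ be translation by $1$ and setting

$$g(s+k)=(\mu_i^{-k}g\mu_i^{k})(s)+k\qquad(g\in G,\ s\in[0,1],\ k\in\mathbb Z).$$

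This action is faithful. Conjugate it so that the integer translates of the $m_i$ chosen subintervals become the $J_k$. Since $\lambda_i$ commutes with $\mu_i$, it now satisfies $(*)$. Denote it by $\rho_i$.

**Step 2: $\Gamma$ has a faithful action such that each $P_i$ satisfies $(*)$ and acts on $U_i$ by $\rho_i$.**

We change the original action only inside the gaps. Choose representatives of $\Gamma/P_i$, including $1$. For $g\in\Gamma$ and a representative $a$, write $ga=bh$ with $b$ a representative and $h\in P_i$. Redefine $g$ on $aU_i$ by

$$a(s)\longmapsto b\big(\rho_i(h)s\big)\qquad(s\in U_i),$$

where $a$ and $b$ act in the original way. This is the usual induced action on the disjoint union of the $aU_i$.

By $(*)$, $\rho_i(h)$ permutes the gaps of $U_i$ just as $h$ originally did. So each $g$ maps each gap increasingly onto the same gap as before, and is still an increasing homeomorphism of $\mathbb R$.

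The new action is faithful. An element preserving every gap projects to an element of $\Delta$ with infinitely many fixed points on $\partial\mathbb H^2$. It is therefore a deck translation preserving a gap, hence trivial.

Property $(*)$ persists as well. The element $\lambda_i$ preserves no geodesic other than $\ell_i$, so it takes each gap inside $J_k$ to a different gap further to the right.

**Step 3: assembling the actions.**

The two actions of $P_i$ from Steps 1 and 2 agree on $U_i$ and satisfy $(*)$, so they are conjugate. To see this, conjugate one action of $\lambda_i$ to the other on each of $J_1,\dots,J_{m_i}$, extend $\mu_i$-equivariantly to all the $J_k$, and use the identity on $U_i$.

After conjugating each $\rho_i$ accordingly, van Kampen's theorem gives a homomorphism $\pi_1Y\to\mathrm{Homeo}_+(\mathbb R)$ that is injective on $\Gamma$ and on every $H_i$. Its kernel acts freely on the Bass–Serre tree, so it is free, hence trivial or left-orderable. Its image is left-orderable. Therefore $\pi_1Y$ is left-orderable, and $Y$ is excellent. ∎
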